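\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pal}{\mathrm{Pal}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the Quadratic Lower Bound\\ for Noncommutative Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shastri and Willumsgaard showed that noncommutative circuits for the palindrome polynomial $\Pal_{n,d}$ need $\Omega(nd)$ product gates. We give a simpler proof. It yields the bound $nd/3$ over every field, for all $n\ge2$ and $d\ge1$, and it applies directly to every polynomial whose coefficient matrix has rank at least $n^d$.

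The proof follows the joint rank $r_k$ of the coefficients, up to degree $k$, of all the polynomials computed so far. A sum gate leaves $r_k$ unchanged, and a product gate increases it by at most $r_{k-1}$. The theorem follows by one induction, without constructing spanning sets or counting paths or subsets.
\end{abstract}

\section{Introduction}

A noncommutative arithmetic circuit builds a polynomial from variables and field constants by taking sums and ordered products. Its monomials are words in the variables. The basic lower bound question is how many operations such a circuit needs for a given explicit polynomial.

Nisan \cite{nisan1991} proved exponential lower bounds for noncommutative formulas, using the rank of a matrix of coefficients. For circuits in $n$ variables and of degree $\Theta(n)$, the record was for a long time $\Omega(n\log n)$ \cite{strassen1973,baur1983,nisan1991}. Chatterjee and Hrube\v{s} \cite{chatterjee2023} obtained a quadratic bound for homogeneous circuits, and Shastri \cite{shastri2026} obtained $\Omega(n^{1+c})$ for circuits of syntactic degree $O(n)$. In 2026, Raz \cite{raz2026} proved $\Omega(n^{1.5})$, and Shastri and Willumsgaard \cite{sw2026} proved $\Omega(n^2)$, for unrestricted circuits. Exponential bounds for other polynomials have appeared since; see \cite{raz2026exp} and the works of Liu and of Sra credited there.

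The bound of \cite{sw2026} is tight for the polynomial it concerns. Fix a field $\F$ and noncommuting variables $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$. The palindrome polynomial is
\[
\Pal_{n,d}(X,Y)=\sum_{(i_1,\dots,i_d)\in[n]^d}x_{i_1}\cdots x_{i_d}\,y_{i_d}\cdots y_{i_1}.
\]
Since $\Pal_{n,d}=\sum_i x_i\Pal_{n,d-1}\,y_i$, it can be computed with $n(2d-1)$ product gates.

\begin{theorem}[{\cite[Theorems 1.2 and 4.2]{sw2026}}]\label{thm:sw}
For $n\ge2$ and $d\ge1$, a fan-in $2$ noncommutative circuit for $\Pal_{n,d}(X,Y)$ has $\Omega(nd)$ product gates, and hence size $\Omega(nd)$.
\end{theorem}

We reprove this in the following form. For a polynomial $f$ in any finite set of variables, Nisan's matrix $M_f^{d,d}$ has rows and columns indexed by the words of length $d$. Its $(u,v)$ entry is the coefficient of $uv$ in $f$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $d\ge1$. If $\rank M_f^{d,d}\ge n^d$, then every noncommutative circuit for $f$ has at least $nd/3$ product gates.
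\end{theorem}

For $f=\Pal_{n,d}$, the nonzero rows and columns of $M_f^{d,d}$ form a permutation matrix of order $n^d$, so Theorem~\ref{thm:sw} is a special case. So is its extension to $n$-variate polynomials with a full rank matrix \cite[Theorem 5.1]{sw2026}.

\subsection{AI Acknowledgement}

The proof and the text of this note were produced by an AI system.

\subsection{Comparison with earlier work}

The closest proof, and the simplest earlier one that we know of, is that of \cite{sw2026}. It extracts the $X$-part, the $Y$-part and the separated part of each gate, and builds a spanning set for the coefficients at that gate (Claim~3.2 there). A second induction describes these sets by paths in the circuit (Lemma~3.3). The products along paths are expanded over subsets of gates and counted (Lemma~4.1), and the resulting binomial sum is estimated in two cases (Theorem~4.2). A further reduction handles a single set of variables (Theorem~5.1).

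We keep two observations from that proof. The first is that the coefficients of a product $ab$ come from those of $a$, and from $a$ times those of $b$. In the form \eqref{eq:product} below, this is the classical product rule for quotients of noncommutative series \cite{berstel1988}. The second is that $a$ raises degrees once its constant term is removed. The authors of \cite{sw2026} credit this step to Gemini, and Raz \cite{raz2026} also removes constant terms. Our contribution is to apply these observations to a single space shared by all the gates, in all degrees at once. They then give a recurrence for its dimensions, and we never need to know what the space contains. This removes the separation of variables, the spanning sets, the paths, the subset expansion, the case analysis and the final reduction.

Raz \cite{raz2026} also argues by rank inequalities, but for one gate at a time. Ranks then add up at sum gates, both children contribute at product gates, and a carefully chosen path gives $\Omega(d\sqrt n)$. For the joint rank, sum gates cost nothing, and neither do the coefficients of the left child, because they have been counted already.

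Measuring all the gates together is a familiar device. Chatterjee and Hrube\v{s} \cite{chatterjee2023} use it, with a different measure, for homogeneous circuits. The exponential weight in our induction is the one from the standard Chernoff estimate for binomial sums.

\subsection{Future work}

By Remark~\ref{rem:weight}, the least number of product gates needed for $\Pal_{n,d}$ lies between $nd/e$ and $n(2d-1)$. It would be interesting to determine the constant.

\section{Proof idea and notation}

We run the circuit one gate at a time, and keep track of the space $V$ spanned by everything obtained from the polynomials computed so far by deleting a nonempty suffix. A product gate enlarges $V$ to at most $V+aV$, for a polynomial $a$ with no constant term. Thus the new part is a copy of $V$ moved up by at least one degree. If we discount each degree by a factor $2/n$, a product gate multiplies the discounted dimension by at most $1+2/n$. This quantity starts at $1$ and has to reach $(2/n)^d\,n^d=2^d$, which takes $\Omega(nd)$ product gates.

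For a polynomial $g$ and a word $v$, write $g[v]\in\F$ for the coefficient of $v$ in $g$, and put
\[
g/v=\sum_{u}g[uv]\,u,
\]
where $u$ ranges over all words, including the empty word $1$. In other words, $g/v$ keeps the monomials of $g$ that end in $v$ and deletes that suffix. It is linear in $g$. Let $\pi_{\le k}$ be the linear map that discards all monomials of degree greater than $k$. In particular, $\pi_{\le-1}=0$.

\begin{definition}[Circuit model]
A noncommutative circuit is a directed acyclic graph with an output vertex, in which each leaf computes a variable or an element of $\F$. Every other vertex is a gate. A sum gate computes an $\F$-linear combination of its children. A product gate has a left child $a$ and a right child $b$, and computes a scalar multiple of $ab$.
\end{definition}

This includes the fan-in $2$ circuits with scalars on the edges used in \cite{sw2026}.

\section{The joint rank at a product gate}

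\begin{definition}
For a finite set $G$ of polynomials and an integer $k\ge-1$, let
\[
V(G)=\spn\{\,g/v \mid g\in G,\ v\text{ a nonempty word}\,\},
\qquad
r_k(G)=\dim\pi_{\le k}\bigl(V(G)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:product}
If $a,b\in G$ and $k\ge0$, then $r_k(G\cup\{ab\})\le r_k(G)+r_{k-1}(G)$.
\end{lemma}

\begin{proof}
For every nonempty word $v$,
\begin{equation}\label{eq:product}
(ab)/v\;=\;a\cdot(b/v)\;+\sum_{v=v'v'',\ v'\ne1} b[v'']\,(a/v').
\end{equation}
Indeed, by bilinearity we may take $a$ and $b$ to be words. The first term then covers the case $|v|\le|b|$, and the sum covers the case $|v|>|b|$.

Write $V=V(G)$, and let $a'$ be $a$ minus its constant term. By \eqref{eq:product},
\[
V(G\cup\{ab\})\subseteq V+aV=V+a'V.
\]
Since $a'$ has no constant term, $\pi_{\le k}(a'h)=\pi_{\le k}\bigl(a'\,\pi_{\le k-1}(h)\bigr)$ for every $h$. So $\pi_{\le k}(a'V)$ is a linear image of $\pi_{\le k-1}(V)$, and it adds at most $r_{k-1}(G)$ dimensions to $\pi_{\le k}(V)$.
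\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a circuit for $f$ with $S$ product gates, and put $\lambda=n/2\ge1$. Start with the set $G$ of polynomials at the leaves, and add the polynomials at the gates in topological order. We claim that after $s$ product gates,
\begin{equation}\label{eq:invariant}
r_k(G)\le\lambda^k\,(1+1/\lambda)^s\qquad\text{for all }k\ge-1.
\end{equation}
As $r_{-1}(G)$ is always $0$, we only need to check $k\ge0$.

\textbf{Leaves.} At the start $V(G)\subseteq\F$, so $r_k(G)\le1\le\lambda^k$.

\textbf{Sum gates.} Adding a linear combination of elements of $G$ does not change $V(G)$.

\textbf{Product gates.} A scalar factor cannot increase the rank, so by Lemma~\ref{lem:product} the new value of $r_k$ is at most
\[
(\lambda^k+\lambda^{k-1})(1+1/\lambda)^s=\lambda^k(1+1/\lambda)^{s+1}.
\]
This proves \eqref{eq:invariant}. At the end $f\in G$, and column $v$ of $M_f^{d,d}$ lists the coefficients of the degree $d$ part of $f/v\in V(G)$. Hence
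\[
n^d\le\rank M_f^{d,d}\le r_d(G)\le(n/2)^d\,(1+2/n)^S\le(n/2)^d\,e^{2S/n}.
\]
Therefore $S\ge\frac{\ln2}{2}\,nd\ge nd/3$.
\end{proof}

\begin{remark}\label{rem:weight}
The induction works for every real $\lambda\ge1$. The choice $\lambda=1$ gives $S\ge d\log_2n$, which is the order of Nisan's circuit bound \cite{nisan1991}. For $n\ge3$, the choice $\lambda=n/e$ gives $S\ge nd/e$. Together these show that $S\ge nd/e$ for every integer $n\ge2$. Multiplying by a constant does not change $V(G)$, so all these bounds hold for the number of nonscalar product gates.
\end{remark}

\section{On functional lower bounds}

The functional bound of \cite[Corollary 6.1]{sw2026} follows in the same way as in that paper. Let $R=\F\langle z_1,\dots,z_n\rangle$ and $f\in\F\langle x_1,\dots,x_n\rangle$. Raz's transfer theorem \cite[Theorem 2]{raz2026} states that if a circuit with constants from $R$ computes $f$ as a function $R^n\to R$, then a noncommutative circuit over $\F$ with the same number of product gates computes the polynomial $f$. Applying Theorem~\ref{thm:main} to the second circuit gives the following.

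\begin{corollary}
Let $n\ge2$ and $d\ge1$, and suppose that $M_f^{d,d}$ has full rank. Then every circuit over $R$ that computes $f$ as a function $R^n\to R$ has at least $nd/3$ product gates. \hfill$\square$
\end{corollary}

\end{document}
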